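\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bX}{\bar X}

\title{A short proof of the representation formula for quadratic BSDEs
driven by continuous martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imkeller, R\'eveillac and Richter expressed the control process of a Markovian
quadratic BSDE, driven by a continuous martingale, through the space gradient of
the function that represents its value process. We deduce their formula from an
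elementary inequality: if a continuous semimartingale can be predicted with an
error of at most $\lambda$ times the increment of another one, then its quadratic
variation is at most $\lambda^2$ times that of the other. The proof needs no
It\^o formula, no localization and no moment estimate. It shows at the same time
that the orthogonal martingale in the solution is constant.
\end{abstract}

\section{Introduction}

In utility based cross hedging, the optimal strategy is read off from the control
process of a backward stochastic differential equation (BSDE) with a quadratic
driver. To interpret this strategy as a delta hedge, one has to identify the
control with a gradient. On a Brownian basis this was done by Malliavin calculus,
in \cite{EPQ} for Lipschitz drivers and in \cite{AIR} for quadratic ones.
Imkeller, R\'eveillac and Richter \cite{IRR} replaced the Brownian motion by a
continuous martingale $M$ that need not have the representation property. With
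$M^{t,m}_s:=m+M_s-M_t$, their forward--backward system (FBSDE) on $[t,T]$ is
\begin{align}
X_s&=x+\int_t^s\sigma(r,X_r,M^{t,m}_r)\,dM_r+\int_t^s b(r,X_r,M^{t,m}_r)\,dC_r,
\label{SDE}\\
Y_s&=F(X_T,M_T^{t,m})+\int_s^T f(r,X_r,M^{t,m}_r,Y_r,Z_rq_r^*)\,dC_r
+\frac\kappa2\int_s^T d\langle L,L\rangle_r\notag\\
&\quad-\int_s^T Z_r\,dM_r-\int_s^T dL_r.\label{BSDE}
\end{align}
Here $d\langle M,M\rangle=qq^*\,dC$, and $L$ is a martingale orthogonal to $M$.
Their main result \cite[Theorem~5.1]{IRR} says that if
$Y_s=u(s,X_s,M_s^{t,m})$, where $u$ is bounded and has jointly continuous
derivatives $\partial_2u$ in $x$ and $\partial_3u$ in $m$, then
\begin{equation}\label{rep}
Z_s=\partial_2u(s,X_s,M^{t,m}_s)\,\sigma(s,X_s,M^{t,m}_s)
+\partial_3u(s,X_s,M^{t,m}_s).
\end{equation}
The difficulty is that $u$ need have neither a time derivative nor second space
derivatives.

Earlier proofs in this generality compute the covariation of $Y$ with a test
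martingale as a limit, after splitting the increments of $u$ into a space part and
a time part. In \cite{IRR}, the space part requires a first order expansion, a
remainder estimate and the convergence of weighted covariation sums. The limit of
the time part is shown, by uniform integrability and localization, to be a
martingale of finite variation. R\'eveillac \cite[Lemma~3.2]{Rev} runs this
argument again, with $L$ as test martingale, to prove that $L$ is constant. The
shortest earlier route we know to both facts is the chain rule of Gozzi and Russo
\cite[Proposition~3.10]{GR} for weak Dirichlet processes; see \cite{BR} for the use
of such rules in BSDEs. That rule is more general than the result below, since it
does not assume $Y$ to be a semimartingale. Its proof uses the calculus via
regularization. The space part is again identified as a weighted covariation, and
the time part is treated with the stochastic Fubini theorem.

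We replace the computation of covariations by an upper bound for a single quadratic
variation. The solution of a BSDE is a semimartingale from the outset, so it can
itself serve as an integrator. Expanding one square then gives Lemma~\ref{key}. We
apply this lemma on short intervals to $Y$ minus a linear function of the state,
and obtain \eqref{rep} and the constancy of $L$ together. There is no test
martingale and no weighted covariation sum, and no expectation is taken. The only
stochastic limit theorems needed are the approximation of the quadratic variation
by sums of squares and the continuity of the elementary stochastic integral.

Several ingredients are borrowed. Advancing the time in $u$ while freezing the
state is the device behind the splitting in \cite{GR} and \cite{IRR}. Comparing the
gradient with a step process appears in Lowther's proof of
\cite[Theorem~2.1]{Low}. The closest statement to Lemma~\ref{key} that we know is
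Fromm's bound $\|Z\|_\infty\le\operatorname{Lip}(u)\|\sigma\|_\infty$ for Brownian
FBSDEs, recalled in \cite[Section~3.2]{FIP}. Our contribution is the pathwise form
of this bound, its short proof, and the observation that it already contains the
exact formula \eqref{rep}.

Section~\ref{prel} fixes the setting, Section~\ref{est} contains the lemma, and
Section~\ref{main} derives the formula. No result of \cite{IRR} is used. The
Appendix, on which these sections do not depend, treats the separate question of
when $Y$ is a function of the state.

\section{Preliminaries}\label{prel}

\subsection*{Notation}

The basis $(\Omega,\F,(\F_s)_{s\in[0,T]},\PP)$ satisfies the usual conditions. As in
\cite{IRR}, the filtration is continuous, meaning that all its martingales are
continuous, and $M$ is a $d$-dimensional martingale with $M_0=0$ and bounded
bracket. Put
\[
C:=\arctan\sum_{i=1}^d\langle M^{(i)},M^{(i)}\rangle,\qquad
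\nu(A):=\E\int_0^T\mathbf 1_A\,dC_s,
\]
and let $q$ be a predictable matrix process with
$d\langle M,M\rangle=qq^*\,dC$. We take $q$ symmetric and positive semidefinite;
this choice matters only in the Appendix. Gradients and integrands are row vectors.

For a continuous semimartingale $V$ on $[\alpha,\beta]$, of any dimension, write
\[
\langle V\rangle_\alpha^\beta:=\sum_i\bigl(\langle V^{(i)},V^{(i)}\rangle_\beta
-\langle V^{(i)},V^{(i)}\rangle_\alpha\bigr).
\]
For $k\ge1$ let $t_j:=\alpha+j(\beta-\alpha)/k$, and let
$\Delta_jV:=V_{t_{j+1}}-V_{t_j}$ for $0\le j<k$. We use two textbook facts
\cite[Chapter~II, Theorems~22 and~11]{Pro}. Limits are in probability, as
$k\to\infty$.
\begin{itemize}
\item[(S1)] $\sum_j|\Delta_jV|^2\to\langle V\rangle_\alpha^\beta$.
\item[(S2)] If $\xi_j=\xi_j^{(k)}$ are real $\F_{t_j}$-measurable random variables
with $\max_j|\xi_j|\to0$, then $\sum_j\xi_j\Delta_jV\to0$.
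\end{itemize}

\subsection*{The forward--backward system}

Fix $(t,x,m)\in[0,T)\times\R^n\times\R^d$. A solution of
\eqref{SDE}--\eqref{BSDE} consists of continuous adapted processes $X$ and $Y$ with
values in $\R^n$ and $\R$, a predictable $M$-integrable process $Z$, and a
martingale $L$ with $\langle L,M^{(i)}\rangle=0$ for all $i$, such that the
integrals exist and the equations hold. We collect the state variables in
\[
\bX_s:=\begin{pmatrix}X_s\\ M^{t,m}_s\end{pmatrix},\qquad
\Sigma_s:=\begin{pmatrix}\sigma(s,\bX_s)\\ I_d\end{pmatrix}.
\]
All that we need from the system is that, for some continuous adapted processes
$A$ and $A'$ of finite variation,
\begin{equation}\label{dyn}
d\bX=\Sigma\,dM+dA,\qquad dY=Z\,dM+dL+dA'.
\end{equation}

\section{An estimate for quadratic variations}\label{est}

In the following lemma, $P_{r,s}$ is a prediction of $V_s$ made at time $r$. The
random variable $\lambda$ may depend on the whole path.

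\begin{lemma}\label{key}
Let $U$ and $V$ be continuous semimartingales on $[\alpha,\beta]$, with $V$ real
valued, and let $\lambda\ge0$ be a finite random variable. Suppose that for all
$\alpha\le r<s\le\beta$ there is an $\F_r$-measurable random variable $P_{r,s}$ with
\begin{equation}\label{pred}
|V_s-P_{r,s}|\le\lambda\,|U_s-U_r|\qquad\PP\text{-a.s.}
\end{equation}
Then $\langle V\rangle_\alpha^\beta\le\lambda^2\langle U\rangle_\alpha^\beta$,
$\PP$-a.s.
\end{lemma}

\begin{proof}
The variable $\xi_j:=P_{t_j,t_{j+1}}-V_{t_j}$ is $\F_{t_j}$-measurable, and
\eqref{pred} reads
\[
|\Delta_jV-\xi_j|\le\lambda\,|\Delta_jU|.
\]
Since $U$ and $V$ have uniformly continuous paths, this forces
$\max_j|\xi_j|\to0$ a.s. Square the same inequality, drop the term $\xi_j^2$ and
sum over $j$:
\[
\sum_j|\Delta_jV|^2-2\sum_j\xi_j\Delta_jV\le\lambda^2\sum_j|\Delta_jU|^2 .
\]
Letting $k\to\infty$ gives the claim, by (S1) and (S2).
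\end{proof}

\section{Representation formula}\label{main}

\begin{theorem}\label{thm}
Let $(X,Y,Z,L)$ solve \eqref{SDE}--\eqref{BSDE}. Let
$u\colon[t,T]\times\R^n\times\R^d\to\R$ be a function such that
\begin{itemize}
\item[\rm(a)] $Y_s=u(s,X_s,M^{t,m}_s)$ a.s., for each $s\in[t,T]$;
\item[\rm(b)] the space gradient $\nabla u:=(\partial_2u,\partial_3u)$ exists and is
jointly continuous.
\end{itemize}
Then, with $G_s:=\nabla u(s,\bX_s)$,
\begin{equation}\label{zero}
\int_t^T|(Z_s-G_s\Sigma_s)q_s|^2\,dC_s+\langle L\rangle_t^T=0\qquad\PP\text{-a.s.}
\end{equation}
Since $G_s\Sigma_s$ is the right-hand side of \eqref{rep}, this means that
\eqref{rep} holds as an identity of integrands for $M$, and that $L$ is constant on
$[t,T]$. In particular, \eqref{rep} holds $\nu$-a.e.\ on the set where $q$ is
invertible.
\end{theorem}

\begin{remark}\label{rem}
(i) This contains \cite[Theorem~5.1]{IRR}. The function $u$ considered there
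satisfies (a), and conditions (i), (ii) and (iv) of that theorem amount to (b). We
do not need its condition (iii), that $u$ is bounded. Nor do we need the Markov
property of $M$ or the assumptions on the coefficients.

(ii) The existence theory \cite{Mor} on which \cite{IRR} relies assumes $q$ to be
invertible, and \eqref{rep} then holds $\nu$-a.e.\ without qualification. For
singular $q$, the BSDE determines $Z$ only up to adding a process $Z'$ with
$Z'q=0$. For example, if $M=(B,0)$ with $B$ a Brownian motion and $F=f=0$, then
both $Z=(0,0)$ and $Z=(0,1)$ solve it. In that case \eqref{rep} can only be
understood modulo such processes, which is what \eqref{zero} asserts.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $l\ge1$ and $\delta:=(T-t)/l$, and define
\[
\lambda_l:=\sup\bigl|\nabla u\bigl(s,\bX_r+\theta(\bX_s-\bX_r)\bigr)-G_\alpha\bigr|,
\]
where the supremum runs over $\theta\in[0,1]$ and
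$t\le\alpha\le r\le s\le(\alpha+\delta)\wedge T$. For fixed $\omega$, the expression
under the supremum is continuous in $(\alpha,r,s,\theta)\in[t,T]^3\times[0,1]$ and
vanishes when $\alpha=r=s$. Hence $\lambda_l$ is a finite random variable, and
$\lambda_l\to0$ as $l\to\infty$.

Cut $[t,T]$ into $l$ intervals of length $\delta$, and let $[\alpha,\beta]$ be one of
them. For $\alpha\le r\le s\le\beta$ put
\[
V_s:=Y_s-G_\alpha\bX_s,\qquad P_{r,s}:=u(s,\bX_r)-G_\alpha\bX_r .
\]
The variable $P_{r,s}$ is $\F_r$-measurable. By (a) and the mean value inequality
for the function $w\mapsto u(s,w)-G_\alpha w$,
\[
|V_s-P_{r,s}|\le\lambda_l\,|\bX_s-\bX_r|\qquad\PP\text{-a.s.}
\]
As $G_\alpha$ is $\F_\alpha$-measurable, \eqref{dyn} shows that $V$ is a continuous
semimartingale on $[\alpha,\beta]$. Its local martingale part is the orthogonal sum
of $\int_\alpha^\cdot(Z_s-G_\alpha\Sigma_s)\,dM_s$ and $L-L_\alpha$.
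Lemma~\ref{key} therefore gives
\[
\int_\alpha^\beta|(Z_s-G_\alpha\Sigma_s)q_s|^2\,dC_s+\langle L\rangle_\alpha^\beta
=\langle V\rangle_\alpha^\beta\le\lambda_l^2\,\langle\bX\rangle_\alpha^\beta .
\]
Let $G^l$ be the step process equal to $G_\alpha$ on each interval $(\alpha,\beta]$.
Adding the $l$ inequalities, we find that almost surely, for every $l$,
\[
\int_t^T|(Z_s-G^l_s\Sigma_s)q_s|^2\,dC_s+\langle L\rangle_t^T
\le\lambda_l^2\,\langle\bX\rangle_t^T .
\]
As $l\to\infty$, the right-hand side tends to $0$, and $G^l_s\to G_s$ for all
$s\in(t,T]$ because $G$ is continuous. Fatou's lemma, applied path by path, yields
\eqref{zero}.
\end{proof}

\section*{Concluding remarks}

The system entered the proof only through \eqref{dyn}. Thus the growth of the
driver plays no role, and $\bX$ may be replaced by any continuous semimartingale
whose local martingale part is an integral with respect to $M$. This covers the
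case in which $u$ depends on $(s,X_s)$ alone, where the formula becomes
$Z=\partial_2u\,\sigma$. It also covers the enlarged state of
Proposition~\ref{markov} below.

Like \cite[Theorem~5.1]{IRR}, Theorem~\ref{thm} takes the regularity of $u$ as a
hypothesis. Conditions on the coefficients that ensure it are the subject of
\cite[Section~4]{IRR}, which we have not revisited.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{prop}{0}
\setcounter{equation}{0}

The statement of \cite[Theorem~5.1]{IRR} refers to \cite[Theorem~3.4]{IRR} for the
existence of a function $u$ with property (a). We give a short proof of such a
Markov representation, in which the state includes the clock $C$. We then show
that $C$ cannot be omitted in general.

\subsection{The Markov property}

The assumptions made in \cite{IRR} are as follows.
\begin{itemize}
\item[(H0)] $\sigma$ and $b$ are continuous, and Lipschitz in $w=(x,m)$ uniformly in
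time.
\item[(H1)] $F$ is Borel and bounded.
\item[(H2)] $f$ is continuous in $(y,z)$ and
$|f(s,w,y,z)|\le\eta_s(1+c|y|)+\frac\gamma2|z|^2$. Here $c>0$,
$\gamma\ge|\kappa|\vee c$, and $\eta\ge0$ is predictable with $\int_0^T\eta_s\,dC_s$
bounded.
\item[(H3)] There are constants $\mu,c'$ and a predictable $\vartheta\ge0$ with
$\int_0^T\vartheta_s^2\,dC_s$ bounded, such that
\begin{align*}
(y-y')\bigl(f(s,w,y,z)-f(s,w,y',z)\bigr)&\le\mu|y-y'|^2,\\
|f(s,w,y,z)-f(s,w,y,z')|&\le c'(\vartheta_s+|z|+|z'|)|z-z'|.
\end{align*}
\end{itemize}
We use the following result of Morlais \cite[Theorems~2.5 and~2.6]{Mor}. Consider a
continuous filtration and a bounded increasing clock $C$ with
$d\langle M,M\rangle=qq^*\,dC$ and $q$ invertible. A BSDE of the form \eqref{BSDE},
with a bounded terminal value and a predictable driver satisfying (H2), has a
solution for which $Y$ is bounded and $\int Z\,dM$ and $L$ are square integrable
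martingales. If (H3) also holds, the solution is unique in this class.

\begin{prop}\label{markov}
Assume {\rm(H0)--(H3)}, with $f$ deterministic and $q$ invertible, and let $Y$ be
the first component of this solution. Let $M$ be a Markov process with respect to
$(\F_s)$. Then, for each $s\in[t,T]$, $Y_s$ is a.s.\ a Borel function of
$(\bX_s,M_s,C_s)$. It is a Borel function of $\bX_s$ alone, so that {\rm(a)} holds,
if $t=0$ and $C$ is deterministic, or if $M$ has independent increments with respect
to $(\F_s)$.
\end{prop}

\begin{proof}
We solve the equation in a smaller filtration and appeal to uniqueness, as is
classical in the Brownian case (see \cite[Section~4]{EPQ}). Fix $s$. For
$r\in[s,T]$, let $\G_r$ be generated by the null sets, by $(\bX_s,M_s,C_s)$ and by
$M_v-M_s$, $s\le v\le r$.

If $\zeta$ is integrable and $\G_T$-measurable, then $\E[\zeta\mid\F_r]$ is
$\G_r$-measurable. Indeed, the Markov property gives this for the product of a
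bounded $\G_r$-measurable variable and a bounded functional of $(M_v)_{v\ge r}$, and
the monotone class theorem extends it to all $\zeta$. Hence $\G_r=\F_r\cap\G_T$ is
right-continuous in $r$, and every $(\G_r)$-martingale is an $(\F_r)$-martingale. In
particular, $(\G_r)$ is a continuous filtration.

On $[s,T]$, the process $M-M_s$ is a $(\G_r)$-martingale, and
$C_r=\arctan(\tan C_s+\langle M\rangle_s^r)$ is $(\G_r)$-adapted. So is $\bX$, by
Picard iteration from time $s$. The square root $q$ of $d\langle M,M\rangle/dC$ has
a $(\G_r)$-predictable version. The driver $f(r,\bX_r,\cdot,\cdot)$ satisfies (H2)
with the $(\G_r)$-predictable process
\[
\eta'_r:=\sup_{y,z\text{ rational}}
\frac{\bigl(|f(r,\bX_r,y,z)|-\frac\gamma2|z|^2\bigr)^+}{1+c|y|}\le\eta_r .
\]
So \eqref{BSDE} has a solution on $[s,T]$ in the filtration $(\G_r)$. This is also a
solution in $(\F_r)$, and by uniqueness its first component is $Y$. Thus $Y_s$ is
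$\G_s$-measurable, which is the first claim.

If $t=0$ and $C$ is deterministic, then $(M_s,C_s)$ is a function of $\bX_s$. If $M$
has independent increments, then $C$ is deterministic. In that case we omit
$(M_s,C_s)$ from the generators of $\G_r$ and repeat the argument with functionals
of $(M_v-M_r)_{v\ge r}$.
\end{proof}

\subsection{An example in which the clock is needed}

Let $T=2$, let $B$ be a real Brownian motion with its augmented filtration, and set
\[
\tau:=1\wedge\inf\{s:B_s=1\},\qquad M_s:=B_{s\wedge\tau}+B_{s\vee1}-B_1 .
\]
This is a Brownian motion which is absorbed at level $1$ during $[0,1]$ and runs
freely during $[1,2]$. It is a time-inhomogeneous strong Markov process with
$\langle M,M\rangle_s=s\wedge\tau+(s-1)^+$, and $q^2=1+\langle M,M\rangle^2>0$. Take
$t=x=m=0$, $\sigma=b=F=0$ and $f=1$, so that (H0)--(H3) hold.

The variable $C_2=\arctan(\tau+1)$ is $\F_\tau$-measurable. The martingale
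$\E[C_2\mid\F_s]-\E[C_2]$ is therefore an integral with respect to $B$ stopped at
$\tau$, and hence with respect to $M$. For every $\kappa$, the solution of
\eqref{BSDE} is thus $Y_s=\E[C_2\mid\F_s]-C_s$, with $L=0$. In particular,
\[
Y_1=\arctan(\tau+1)-\arctan\tau
\]
is a strictly decreasing function of $\tau$. On $\{\tau<1\}$ we have
$(X_1,M_1)=(0,1)$, whereas $\tau$ is not a.s.\ constant there. So $Y_1$ is not a
function of $(X_1,M_1)$.

Consequently \cite[Theorem~3.4]{IRR} does not hold in the generality stated.
Property (a) cannot be derived from (H0)--(H3) and the Markov property of $M$, and
must be counted among the hypotheses of the representation formula, as it is in
Theorem~\ref{thm}.

\end{document}
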